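\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{center}
{\large\bf Dirac fermions with an isotropic energy-momentum tensor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
On a spatially flat cosmological background, a Dirac field that depends only on time behaves as dust. We let the field depend on all coordinates and ask when its energy-momentum tensor is homogeneous and isotropic, for any mass, scale factor and spatial curvature $k$. We classify the nondegenerate solutions whose scalar and pseudoscalar densities have no gradient transverse to the spin. Such a field is either homogeneous dust with $k\le0$, or a sum of Killing spinors with $k<0$, whose pressure we find explicitly. In particular, the universe is never closed, and radiation requires it to be open. For weakly relativistic dust on compact spatial sections we remove the condition on the gradients: $k>0$ is impossible, and for $k=0$ the field is constant in space.
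\end{quotation}

\tableofcontents

\section{Introduction}

A Dirac spinor always singles out a direction in space, namely that of its spin. It is therefore not obvious which Friedmann universes a single classical Dirac field can support. The Einstein equations require the energy-momentum tensor to be homogeneous and isotropic, but they impose no evident symmetry on the spinor itself.

Shapiro \cite{Shapiro} derived the covariant derivative, the conformal properties and the energy-momentum tensor of a Dirac field, and evaluated this tensor for a spatially flat metric and a spinor depending only on time. The result is dust in the massive case and zero in the massless case. He also suggested that a space-dependent massless field would behave as radiation.

The other treatments of a single field that we know of also start from an ansatz. Homogeneous spinors go back to Isham and Nelson \cite{IN}, and it is often stated that they require flat spatial sections \cite{AG,CLDG}. Ochs and Sorg \cite{OS} found solutions with nonzero pressure in an open universe by giving up the homogeneity of the spinor. Finster and Hainzl \cite{FH} obtained closed universes by using several spinors. Recent work treats locally rotationally symmetric fields, both massive \cite{V1,V2} and massless \cite{BCDD}, in the polar formalism.

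Here we assume no symmetry of the field. Theorem~1 classifies the solutions under one condition on the two Lorentz scalars of the spinor. This condition follows from homogeneity, from local rotational symmetry, and (for a massive field with $\bar\psi\psi\neq0$) from hypersurface orthogonality of the axial current. Theorem~2 needs no such condition. It is a converse of the dust result of \cite{Shapiro} for compact sections, under an explicit pointwise inequality. To our knowledge both theorems are new. In view of \cite{OS}, we claim no priority for the existence of solutions in the open universe. Our tools are classical: the polar variables of Takabayasi \cite{Tak}, the Pauli--G\"ursey group \cite{PG}, and spin-weighted components in the manner of \cite{GHP}.

Sec.~\ref{s2} describes two families of solutions and states the theorems. In Sec.~\ref{s3} we express the covariant derivative of the spinor through its bilinears, and Sec.~\ref{s4} gives the conditions that follow from the commutator of two derivatives. The theorems are proved in Secs.~\ref{s5} and~\ref{s6}. Sec.~\ref{s7} contains the conclusions.

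The signature is $(+---)$, and all fields are smooth and commuting. We use the chiral representation, with $\psi=(\psi_R,\psi_L)$, $\alpha^0=1$, $\alpha^i=\alpha_i=\diag(\sigma_i,-\sigma_i)$, $\gamma_5=\diag(1,-1)$, and $\gamma^0$ exchanging $\psi_R$ and $\psi_L$. The letters $\sigma$ and $\gamma$ without an index will denote functions. For complex numbers, $\ip{b}{z}=\Re(\bar bz)$.

\section{Dirac field on the cosmological background}
\label{s2}

Let $ds^2=a^2(\eta)(d\eta^2-h)$, where $h$ is a metric of constant curvature $k$ on a three-manifold $\Sigma$. A prime denotes $\partial_0=\partial/\partial\eta$. For a Dirac field $\Psi$ of mass $m$, put $\psi=a^{3/2}\Psi$ and $M=ma$. By the conformal transformation law \cite{Shapiro}, the Dirac equation becomes
\begin{equation}
\psi'=-\alpha_i\nabla_i\psi-iM\gamma^0\psi ,
\label{Dirac}
\end{equation}
where $\nabla$ refers to the static metric $d\eta^2-h$. On shell, the energy-momentum tensor is
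\[
T_{\mu\nu}=-a^{-2}\Theta_{(\mu\nu)},\qquad
\Theta^\mu{}_\nu=\Im(\psi^\dagger\alpha^\mu\nabla_\nu\psi),
\]
with indices lowered by the static metric. We call a solution \emph{isotropic} if $T^\mu{}_\nu=a^{-4}\diag(\varepsilon,-p,-p,-p)$ with $\varepsilon$ and $p$ depending only on $\eta$. In an orthonormal frame this means
\begin{equation}
\Theta^0{}_0=-\varepsilon,\qquad \Theta^0{}_i=\Theta^i{}_0,\qquad
\Theta^i{}_j+\Theta^j{}_i=2p\,\delta_{ij}.
\label{iso}
\end{equation}
The Einstein equations force (\ref{iso}), also in the presence of a cosmological constant or of homogeneous comoving fluids.

The scalar, the pseudoscalar and the axial current are
\[
S=\bar\psi\psi,\qquad P=-i\bar\psi\gamma_5\psi,\qquad
K^0=\psi^\dagger\gamma_5\psi,\qquad K_i=\psi^\dagger\gamma_5\alpha_i\psi .
\]
The trace and the conservation law of $T_{\mu\nu}$ give
\begin{equation}
\varepsilon-3p=MS,\qquad \varepsilon'=M'S,\qquad\text{hence}\qquad 3p'=-MS'.
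\label{cons}
\end{equation}
We call the field \emph{aligned} if
\begin{equation}
\mathbf K\times\nabla S=\mathbf K\times\nabla P=0 .
\label{align}
\end{equation}
For an isotropic solution with $m\neq0$, the scalar $S$ depends only on time by (\ref{cons}), so (\ref{align}) restricts only $P$.

There are two families of isotropic aligned solutions. In both, $k=-\lambda^2$ with $\lambda\ge0$.

\medskip\noindent\textbf{First family.}
Write $h=e^{2\lambda x^3}[(dx^1)^2+(dx^2)^2]+(dx^3)^2$. In the diagonal orthonormal frame $e_i$,
\begin{equation}
\nabla_i\psi=e_i(\psi)+\tfrac{\lambda}{4}[\alpha_i,\alpha_3]\psi .
\label{horo}
\end{equation}
For $\psi=\psi(\eta)$, Eq.~(\ref{Dirac}) reads $\psi'=-(\lambda\alpha_3+iM\gamma^0)\psi$, so $S$, $K_1$ and $K_2$ are constant. Substitution shows that $\Theta^i{}_j$ is antisymmetric, and that
\[
\Theta^0{}_0=-MS,\qquad
\Theta^0{}_i-\Theta^i{}_0=\tfrac32\lambda\,\epsilon_{i3j}K_j .
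\]
The first family consists of these fields with $\lambda K_1=\lambda K_2=0$. They are dust: $p=0$ and $\varepsilon=MS$. The case $\lambda=0$ is that of \cite{Shapiro}. The case $\lambda>0$ is an exception to the statement in \cite{AG} that a homogeneous spinor with $S\ne0$ requires $k=0$.

\medskip\noindent\textbf{Second family.}
For $\lambda>0$ the connection $\nabla_i-\frac\lambda2\alpha_i$ on hyperbolic space is flat. Let $\xi$ be a time-independent Killing spinor, $\nabla_i\xi=\frac\lambda2\alpha_i\xi$. Then $\bar\xi\xi$ is constant, and we take $\bar\xi\xi=\pm1$. For real $B_1(\eta)$ and $B_2(\eta)$, the field $\psi=(B_1+iB_2\gamma^0)\xi$ solves (\ref{Dirac}) if
\begin{equation}
B_1'=-\tfrac32\lambda B_1+MB_2,\qquad B_2'=\tfrac32\lambda B_2-MB_1 .
\label{B}
\end{equation}
Here $\nabla_i\psi=\alpha_i\varphi$ with $\varphi=\frac\lambda2(B_1-iB_2\gamma^0)\xi$. Since $\Im\psi^\dagger\alpha_i\varphi=0$, we have $\Theta^0{}_i=\Theta^i{}_0=0$. The symmetric part of $\Theta^i{}_j$ is $\delta_{ij}\Im\psi^\dagger\varphi$. Thus the field is isotropic, with
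\begin{equation}
S=\pm(B_1^2+B_2^2),\qquad p=\mp\lambda B_1B_2,\qquad \varepsilon=3p+MS .
\label{eos}
\end{equation}
It is aligned, because
\[
\mathbf K[\psi]=(B_1^2+B_2^2)\mathbf K[\xi],\qquad
P[\psi]=(B_1^2-B_2^2)P[\xi]-2B_1B_2K^0[\xi],
\]
while $\nabla P[\xi]=0$ and $\nabla K^0[\xi]=\lambda\mathbf K[\xi]$. For $m=0$ it is radiation, with $\varepsilon=3p$ an arbitrary constant.

\medskip\noindent\textbf{Theorem 1.}
{\it Let $\Sigma$ be complete and simply connected. Let $\psi$ be an isotropic solution that is aligned near an instant at which $\varepsilon(\varepsilon+p)\neq0$. Then $k\le0$, and one of the following holds.

{\rm(I)} In suitable coordinates, $\psi$ belongs to the first family.

{\rm(II)} $k<0$, on every spatial section $\psi=\psi_1+\psi_2$ with $\nabla_i\psi_1=\frac\lambda2\alpha_i\psi_1$ and $\nabla_i\psi_2=-\frac\lambda2\alpha_i\psi_2$, and the energy-momentum tensor equals that of a member of the second family.}

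\medskip
The condition $\varepsilon(\varepsilon+p)\ne0$ excludes only degenerate situations. If $\varepsilon+p=0$ on a time interval, $T_{\mu\nu}$ is a cosmological term there. If $\varepsilon=0\neq p$, the universe is static there by (\ref{cons}).

\medskip\noindent\textbf{Theorem 2.}
{\it Let $\Sigma$ be compact without boundary, and let $\psi$ be an isotropic solution with $p=0$ and $\varepsilon\neq0$. Suppose that
\begin{equation}
|K^0|<\tfrac14|S|,\qquad |P|<\tfrac14|S|
\label{small}
\end{equation}
on one spatial section. Then $k\le0$. If $k=0$, then $\nabla_i\psi=0$ at all times.}

\medskip
The quantities $K^0$ and $P$ vanish when the ``small'' components of the spinor do, so (\ref{small}) describes a weakly relativistic field. It restricts neither the direction of the spin nor any derivative.

\section{Covariant derivative in terms of bilinears}
\label{s3}

Introduce the $2\times2$ matrix $\Phi$ with columns $\psi_R$ and $-i\sigma_2\psi_L^*$. With $\sigma^\mu=(1,\sigma_i)$, we have
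\begin{gather*}
f:=S+iP=2\det\Phi,\qquad
\mathcal K:=\Phi\sigma_3\Phi^\dagger=\tfrac12(K^0+K_i\sigma_i),\\
\Theta^\mu{}_\nu=\Im\tr(\sigma_3\Phi^\dagger\sigma^\mu\nabla_\nu\Phi),\qquad
\sigma^\mu\nabla_\mu\Phi=-iM(\operatorname{adj}\Phi)^\dagger\sigma_3 .
\end{gather*}
The last relation is the Dirac equation.

For an isotropic solution, \emph{$\varepsilon+p\neq0$ implies $f\ne0$}. Indeed, suppose that $\det\Phi=0$ at a point. Both columns of $\Phi$ are then multiples of one spinor $o\neq0$. The null vector $l^\mu=o^\dagger\sigma^\mu o$ satisfies $l_\mu\sigma^\mu o=0$. Hence $l_\mu\Theta^\mu{}_\nu=0$, and contraction with $l^\nu$ gives $\varepsilon+p=0$. In particular, Weyl and Majorana fields are excluded without any further assumption.

From now on $f\neq0$. Since $|\mathbf K|^2-(K^0)^2=|f|^2$, we can write
\[
f=Ne^{i\beta},\qquad K^0=Ns,\qquad \mathbf K=Nc\,\mathbf n,\qquad
s=\sinh\chi,\quad c=\cosh\chi,
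\]
with $N>0$ and $|\mathbf n|=1$. We put $t=s/c$, $R=d\ln N$, $\hat\varepsilon=\varepsilon/N$ and $\hat p=p/N$.

Choose a local frame with $e_3=\mathbf n$, and let $\mu=e^1+ie^2$. For a one-form $U$, the symbols $U_0$, $U_3$, $U_\pm$ denote its values on $\partial_0$, $e_3$, $e_1\pm ie_2$. For a function, the same subscripts denote derivatives. The spinor connection in this frame is
\[
\varpi=\frac12\begin{pmatrix}i\Gamma&-\bar\zeta\\ \zeta&-i\Gamma\end{pmatrix},
\qquad \zeta=e_1\cdot\nabla\mathbf n+ie_2\cdot\nabla\mathbf n ,
\]
with $\Gamma$ real. We name the spatial components of $\zeta$ as follows:
\[
\zeta_+=\sigma,\qquad \zeta_3=\kappa,\qquad \zeta_-=\varrho=\theta+i\omega .
\]
Here $\theta=\operatorname{div}\mathbf n$ and $\omega=\mathbf n\cdot\curl\mathbf n$.

Because $\mathcal K$ is diagonal in this frame,
\[
\Phi=\sqrt{f/2}\,\diag(e^{\chi/2},e^{-\chi/2})\,G,\qquad G\in SU(1,1).
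\]
Define a real one-form $A$ and complex one-forms $Y$ and $q$ by
\[
dG\,G^{-1}=\frac12\begin{pmatrix}i(A-\Gamma)&\bar Y\\ Y&-i(A-\Gamma)\end{pmatrix},
\qquad q=Y+s\zeta .
\]
Then $\nabla\Phi=Z\Phi$, where
\begin{equation}
Z=\frac12\begin{pmatrix}
d\ln f+d\chi+iA& e^{\chi}(\bar q-c\bar\zeta)\\
e^{-\chi}(q+c\zeta)& d\ln f-d\chi-iA\end{pmatrix}.
\label{Z}
\end{equation}
The one-forms $\Theta^\mu=\Im\tr(\sigma^\mu Z\mathcal K)$ are therefore
\[
\Theta^0=\tfrac N2(s\,d\beta+cA),\qquad
\Theta^3=\tfrac N2(c\,d\beta+sA),\qquad
\Theta^1+i\Theta^2=-\tfrac{iN}2\,q .
\]

Put $b=\beta_+$, $r=R_+$, $x=\chi_+$, $\gamma=A_+$ and $w=\Theta^0{}_3/N$. The isotropy conditions (\ref{iso}) become
\begin{align}
\beta_0&=2(\hat\varepsilon s+wc),& \beta_3&=2(\hat pc-ws),\nonumber\\
A_0&=-2(\hat\varepsilon c+ws),& A_3&=2(wc-\hat ps),\nonumber\\
q_0&=i(sb+c\gamma),& q_3&=-i(cb+s\gamma),\nonumber\\
q_+&=0,& q_-&=4i\hat p-\nu,
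\label{T}
\end{align}
where $\nu$ is a real function.

The Dirac equation is $\sigma^\mu Z_\mu\mathcal K=-\frac i2M\bar f$. In terms of the vectors $u=c\partial_0+se_3$ and $v=s\partial_0+ce_3$, its four entries are
\begin{align*}
(d\ln f+d\chi+iA)(u+v)+q_-+c\varrho&=-2iMe^{-i\beta},\\
(d\ln f-d\chi-iA)(u-v)+\overline{q_--c\varrho}&=2iMe^{-i\beta},\\
(q+c\zeta)(u-v)&=-(r+ib+x+i\gamma),\\
(q-c\zeta)(u+v)&=-(r-ib-x+i\gamma).
\end{align*}
Insert (\ref{T}) and set $y=\nu+s\theta$. Apart from the trace relation in (\ref{cons}), we get
\begin{gather}
c\,\omega=-4w,\qquad \chi_3=cy-R_0+2sM\sin\beta,\nonumber\\
\chi_0=-R_3-\theta-sy-2cM\sin\beta,\label{D1}\\
\kappa=r+2i\gamma+t(x+2ib),\qquad \zeta_0=-x-2ib-t(r+2i\gamma).
\label{D2}
\end{gather}
Note also that $Y_+=-s\sigma$ and $Y_-=4i\hat p-y-is\omega$.

In these variables, alignment means $b=r=0$. It clearly holds if $S$ and $P$ depend only on time. It also holds if the bilinears are locally rotationally symmetric, since the axis must then be $\mathbf n$. Finally, (\ref{D2}) gives
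\[
\big[K^0\curl\mathbf K+\mathbf K\times(\mathbf K'+\nabla K^0)\big]_+=2N^2b ,
\]
and the bracket vanishes if $K\wedge dK=0$. If moreover $mS\neq0$, then $r=b\tan\beta$. So a hypersurface-orthogonal axial current also implies alignment in this case.

\section{Commutator of covariant derivatives}
\label{s4}

The curvature of the spinor connection is
\[
d\varpi+\varpi\wedge\varpi=\tfrac k4\,\sigma_i\sigma_j\,e^i\wedge e^j ,
\]
while $dG\,G^{-1}$ obeys the Maurer--Cartan equation. Let $\D=d-ij\Gamma$ on quantities of spin weight $j$. The forms $\mu,\zeta,Y,q$ have weight one, and a subscript $\pm$ changes the weight by $\pm1$. The entries of the two matrix equations give
\begin{align}
\D\zeta&=k\,\mu\wedge e^3,\label{Cz}\\
\D Y+iA\wedge Y&=0,\label{CY}\\
2i\,dA&=\bar Y\wedge Y+\bar\zeta\wedge\zeta+k\,\bar\mu\wedge\mu .\label{CA}
\end{align}
The first two combine into
\begin{equation}
\D q-c\,d\chi\wedge\zeta-ks\,\mu\wedge e^3+iA\wedge Y=0 .
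\label{Cq}
\end{equation}

To take components, we use $de^3=\Re(\bar\zeta\wedge\mu)$ and $\D\mu=e^3\wedge\zeta$. For a one-form $U$ of any weight,
\begin{align}
(\D U)_{0+}&=\D_0U_+-\D_+U_0+U_3\zeta_0,\nonumber\\
(\D U)_{0-}&=\D_0U_--\D_-U_0+U_3\overline{\zeta_0},\nonumber\\
(\D U)_{3+}&=\D_3U_+-\D_+U_3+U_3\kappa+\tfrac12(U_+\bar\varrho+U_-\sigma),\nonumber\\
(\D U)_{3-}&=\D_3U_--\D_-U_3+U_3\bar\kappa+\tfrac12(U_+\bar\sigma+U_-\varrho),\nonumber\\
(\D U)_{+-}&=\D_+U_--\D_-U_+-2i\omega U_3,\nonumber\\
(\D U)_{03}&=\D_0U_3-\D_3U_0-\tfrac12(U_+\overline{\zeta_0}+U_-\zeta_0).
\label{comp}
\end{align}
In particular, (\ref{Cz}) and (\ref{CA}) contain
\begin{align}
\D_+\kappa&=\D_3\sigma+\kappa^2+\theta\sigma,\label{R1}\\
\D_-\kappa&=\varrho_3+|\kappa|^2+\tfrac12(|\sigma|^2+\varrho^2)+2k,\label{R2}\\
4\,\mathbf n\cdot\curl\mathbf A=2i(dA)_{+-}
&=|Y_-|^2-|Y_+|^2+|\varrho|^2-|\sigma|^2+4k .\label{R3}
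\end{align}

\section{Classification of aligned fields}
\label{s5}

We now prove Theorem~1. We work in a time interval on which $\varepsilon(\varepsilon+p)\neq0$ and $b=r=0$. The $(+-)$ component of $d(df)=0$ gives $\omega f_3=0$, so there are two local cases.

\subsection{The case $f_3=0$}

Suppose that $f=f(\eta)$ on a small product neighbourhood. Then $\beta_3=0$, so $\hat pc=ws$. The expression for $\beta_0$ in (\ref{T}) becomes
\[
(\hat\varepsilon+\hat p)s^2-\tfrac12\beta_0s+\hat p=0 .
\]
At each time this equation has at most two roots, so by continuity $\chi=\chi(\eta)$. By (\ref{T}) and (\ref{D1}), the functions $w,\omega,y,\theta,\nu$ also depend only on time. Since $x=0$, we find
\begin{gather*}
\gamma=-\tfrac i2\kappa,\qquad \zeta_0=-t\kappa,\qquad
q_0=\tfrac c2\kappa,\qquad q_3=-\tfrac s2\kappa,\\
Y_0=(\tfrac c2+st)\kappa,\qquad Y_3=-\tfrac32s\kappa,\qquad
A_0=-2(\hat\varepsilon+\hat p)c,\qquad A_3=\tfrac{2w}c=-\tfrac\omega2 .
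\end{gather*}
The $(0+)$ and $(3+)$ components of (\ref{Cq}) are then
\begin{equation}
\D_+\kappa+\tfrac12\kappa^2=-2(\chi_0+itA_0)\sigma,\qquad
s\big(\D_+\kappa+\tfrac12\kappa^2\big)=\nu\sigma .
\label{two}
\end{equation}
Hence $(\nu+2s\chi_0+2istA_0)\sigma=0$. As $A_0\neq0$, it follows that $\sigma=0$ wherever $s\ne0$.

Suppose instead that $s=0$ on a time interval. Then $p=0$, so $MS=\varepsilon\neq0$, and $S$ is constant by (\ref{cons}). Eqs.~(\ref{T}) and (\ref{D1}) give
\[
\nu=\beta_0\tan\beta,\qquad \theta=-2M\sin\beta,\qquad \omega=-2\beta_0 .
\]
The $(3-)$ component of (\ref{Cq}) is $\nu\theta=0$. Thus $\beta_0\sin^2\beta=0$, so $\beta$ is constant and $\nu=\omega=0$. The $(0-)$ component now gives $\D_-\kappa=\frac12|\kappa|^2$. Since $(dA)_{+-}=i\Re\D_-\kappa$, Eqs.~(\ref{R2}) and (\ref{R3}) become
\[
|\kappa|^2+\theta^2+4k=-|\sigma|^2,\qquad |\kappa|^2+\theta^2+4k=|\sigma|^2 .
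\]
So again $\sigma=0$. By continuity, $\sigma=0$ on the whole neighbourhood.

Now (\ref{R1}) gives $\D_+\kappa=\kappa^2$, whereas (\ref{two}) gives $\D_+\kappa=-\frac12\kappa^2$. Therefore $\kappa=0$. The real part of (\ref{R2}) and Eq.~(\ref{R3}) reduce to
\[
\theta^2-\omega^2+4k=0,\qquad |Y_-|^2+\theta^2+3\omega^2+4k=0 .
\]
Consequently $\omega=0$, $Y=0$, $p=0$ and $\theta^2=-4k$, so $k\le0$. The spatial components of $A$ vanish, and (\ref{Z}) gives
\begin{equation}
\nabla_in_j=\tfrac\theta2(\delta_{ij}-n_in_j),\qquad
\nabla_i\psi=\tfrac\theta8[\alpha_i,\alpha_jn_j]\psi .
\label{dust}
\end{equation}

\subsection{The case $f_3\neq0$}

Here $\omega=w=0$, so $\beta_0=2\hat\varepsilon s$ and $\beta_3=2\hat pc$. We must have $p\ne0$. Otherwise $\beta_3=0$ and $MS=\varepsilon\neq0$, and then $S_3=0$ would give $f_3=0$.

The $(3+)$ and $(0+)$ components of $d(d\beta)=0$ read
\[
\hat psx=\hat pc\kappa,\qquad \hat\varepsilon cx=\hat pc\zeta_0 .
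\]
By (\ref{D2}), the first gives $\gamma=0$, and the second then gives $(\varepsilon+p)x=0$. Thus
\[
x=\gamma=\kappa=\zeta_0=q_0=q_3=0 .
\]
The $(3+)$ component of (\ref{Cq}) is $(2i\hat pc^2-\frac12\nu-c\chi_3)\sigma=0$, whence $\sigma=0$. Eq.~(\ref{R3}) becomes
\begin{equation}
y^2+16\hat p^2+\theta^2+4k=0 .
\label{neg}
\end{equation}
This proves that $k<0$.

The imaginary parts of the $(3-)$ and $(0-)$ components of (\ref{CY}) are
\begin{equation}
R_3=\tfrac12(\theta+sy),\qquad \partial_0\hat p=-\tfrac12\hat\varepsilon cy .
\label{im}
\end{equation}
By (\ref{D1}), it follows that $\chi_0=-3R_3-2cM\sin\beta$. The $(03)$ component of $d(d\beta)=0$ is
\[
c\,\partial_0\hat p+\hat ps\chi_0=\hat\varepsilon(c\chi_3-sR_3).
\]
Substituting the preceding relations, we obtain
\[
\hat\varepsilon c\big(\chi_3+\tfrac12cy\big)
=sM(R_3\cos\beta-\beta_3\sin\beta)=\frac sN\,(MS)_3=0 .
\]
Hence $\chi_3=-\frac12cy$. All spatial components of (\ref{Z}) are now known:
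\[
Z_i=\tfrac14\,\sigma_i\diag\big(\theta+e^{-\chi}Y_-,\;e^{\chi}\overline{Y_-}-\theta\big).
\]
In other words,
\begin{equation}
\nabla_i\psi=\alpha_i\varphi,\qquad \varphi=\tfrac13\alpha_j\nabla_j\psi .
\label{twistor}
\end{equation}

For $m\neq0$ there is one more relation. Using $R_0=\frac32cy+2sM\sin\beta$ and $\hat\varepsilon=3\hat p+M\cos\beta$, we find
\[
S'=\tfrac32N(cy\cos\beta-4\hat ps\sin\beta).
\]
By (\ref{im}), the condition $S_3=0$ is $\theta\cos\beta=4\hat pc\sin\beta-sy\cos\beta$. Subtract the squares of these two relations, after dividing the first by $\frac32N$, and use (\ref{neg}). The result is
\begin{equation}
S'^2=9\lambda^2S^2-36p^2 .
\label{cone}
\end{equation}

\subsection{Global form of the solutions}

Suppose first that $p$ vanishes throughout our time interval. Then the second case cannot occur, and (\ref{dust}) holds on entire spatial sections. For $k=0$ it says that $\nabla_i\psi=0$. For $k<0$ it says that $\mathbf n$ is a closed unit field whose orthogonal surfaces are umbilic with principal curvature $\pm\lambda$. These surfaces are horospheres, so we can choose the coordinates of the first family with $e_3=\pm\mathbf n$. Comparison with (\ref{horo}) shows that $\psi$ is constant on the section. Uniqueness for the Cauchy problem (\ref{Dirac}) gives (I).

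Otherwise there is a subinterval on which $p\neq0$. There the first case cannot occur on any open set, so $f_3\ne0$ on a dense open set. By continuity (\ref{twistor}) holds everywhere in this subinterval, and so does (\ref{cone}) if $m\neq0$.

The commutator $[\nabla_i,\nabla_j]\psi=\frac k4[\alpha_i,\alpha_j]\psi$ shows that $\xi_i=\nabla_i\varphi-\frac14\lambda^2\alpha_i\psi$ satisfies $\alpha_j\xi_i=\alpha_i\xi_j$ for all $i,j$. In three dimensions this forces $\xi_i=0$. Hence $\psi_{1,2}=\frac12\psi\pm\varphi/\lambda$ are the required Killing spinors. The Dirac equation preserves this class of fields, on which it reduces to
\[
\psi'=-3\varphi-iM\gamma^0\psi,\qquad
\varphi'=-\tfrac34\lambda^2\psi+iM\gamma^0\varphi .
\]
By uniqueness, the decomposition persists for all times.

It remains to identify $T_{\mu\nu}$. For $m=0$, Eq.~(\ref{cons}) says that $\varepsilon=3p$ is constant, as in the second family. For $m\neq0$, the relation
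\[
0=\Delta S=\tfrac32\lambda^2S-6\bar\varphi\varphi,
\]
together with $p=\Im\psi^\dagger\varphi$ and the two evolution equations, gives
\[
S''=9\lambda^2S+12Mp,\qquad 3p'=-MS' .
\]
The functions (\ref{eos}) solve the same linear system. Their initial data,
\[
\Big(S,\ \frac{S'}{3\lambda},\ -\frac{2p}\lambda\Big)
=\pm\big(B_1^2+B_2^2,\ B_2^2-B_1^2,\ 2B_1B_2\big),
\]
cover the whole cone (\ref{cone}). This proves (II) and completes the proof of Theorem~1.

The arguments in the first two subsections are local. So even on a small open set, an isotropic aligned field with $\varepsilon(\varepsilon+p)\ne0$ requires $k\le0$, and it requires $k<0$ if $p\neq0$.

\section{Dust on compact spatial sections}
\label{s6}

We turn to Theorem~2, and no longer assume alignment. By (\ref{cons}), $S$ is a nonzero constant. Put $\tau=\tan\beta=P/S$ and $X=x+ib$. Then $R=\tau\,d\beta$ and $M\sin\beta=\tau\hat\varepsilon$, and Eqs.~(\ref{T})--(\ref{D2}) give
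\begin{gather}
\beta_3=-2sw,\qquad A_3=2cw,\qquad \chi_3=c(\nu+s\theta-2\tau w),\nonumber\\
q_-=-\nu,\qquad \varrho=\theta-4iw/c,\qquad \kappa=\tau b+2i\gamma+t(X+ib).
\label{sub}
\end{gather}
We shall combine one pointwise relation with four integral identities so that $X$, $\sigma$ and $\theta$ drop out.

\medskip\noindent\textbf{The pointwise relation.}
Squaring (\ref{Dirac}) by the Lichnerowicz formula gives
\[
\Box\psi=-(M^2+\tfrac32k)\psi-iM'\gamma^0\psi .
\]
Since $S=2\Re\det\Phi$ is constant, we obtain
\[
0=\Box S=-(2M^2+3k)S+2\Re\big[f\,(Z_{11}\cdot Z_{22}-Z_{12}\cdot Z_{21})\big].
\]
Here the dot is the Lorentzian product of one-forms. Insert (\ref{Z}) and multiply by $2/S$:
\begin{align*}
0={}&(1+\tau^2)(A\cdot A-d\beta\cdot d\beta)-(d\chi-\tau A)\cdot(d\chi-\tau A)\\
&+c^2\zeta\cdot\bar\zeta-q\cdot\bar q-2\tau c\Im(q\cdot\bar\zeta)-4M^2-6k .
\end{align*}
The ingredients follow from (\ref{T})--(\ref{D2}):
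\begin{gather*}
A\cdot A-d\beta\cdot d\beta=4\hat\varepsilon^2-8w^2+|b|^2-|\gamma|^2,\qquad
M^2=(1+\tau^2)\hat\varepsilon^2,\\
(d\chi-\tau A)(u)=-c\theta,\qquad (d\chi-\tau A)(v)=\nu-4\tau w,\\
q(u)=i\gamma,\quad q(v)=-ib,\quad c\zeta(u)=-x-2ib,\quad c\zeta(v)=\tau b+2i\gamma .
\end{gather*}
The mass cancels, and we are left with $\Pi=0$, where
\begin{align}
\Pi={}&2|X|^2-\tfrac12c^2(|\sigma|^2+3\theta^2)+(4-2\tau^2)|b|^2-6|\gamma|^2-12\tau\ip b{i\gamma}\nonumber\\
&+\tfrac32\nu^2-12\tau\nu w+(8\tau^2-16)w^2-6k .
\label{Pi}
\end{align}

\medskip\noindent\textbf{The integral identities.}
For a real function $F$ and a real one-form $U$, define
\[
C[F,U]=\mathbf U\cdot\curl(F\mathbf n)
=F\big(U_3\omega+\ip{U_+}{i\kappa}\big)-\ip{U_+}{iF_+}.
\]
Its integral over $\Sigma$ equals that of $F\,\mathbf n\cdot\curl\mathbf U$, and vanishes if $U$ is closed. For a form $U$ of weight one and a complex function $g$, integration by parts in (\ref{comp}) gives
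\[
\int g\,(\D U)_{3-}
=-\int\Big[g_3U_--g_-U_3+\tfrac12g(\bar\varrho\,U_--\bar\sigma U_+)\Big].
\]
We choose the weights
\begin{gather*}
W=\cos^8\beta,\qquad F=(c^2+s^2)W,\qquad g=(\tfrac12s+i\tau c)W,\\
H=\tfrac14c^2W,\qquad J=7\tau^2-\tfrac12 .
\end{gather*}
By (\ref{R3}), (\ref{Cq}), (\ref{Cz}) and $d(d\beta)=d(d\chi)=0$, each of the following functions has zero integral over $\Sigma$:
\begin{align*}
I_1={}&\tfrac12C[F,A]-\tfrac18F\big(|Y_-|^2-|Y_+|^2+|\varrho|^2-|\sigma|^2+4k\big),\\
I_2={}&\Re\Big\{g_3q_--g_-q_3
+g\big[\tfrac12\bar\varrho q_-+c(\chi_3\varrho-\bar x\kappa)-2ks-iA_3Y_-+i\bar\gamma Y_3\big]\Big\}\\
&+C[\tau c^2W,d\chi],\\
I_3={}&H_3\theta-\ip{H_+}{\kappa}+\tfrac12H\big(|\varrho|^2-|\sigma|^2-4k\big),\\
I_4={}&-C[JscW,d\beta].
\end{align*}
These expressions are invariant under rotations of the frame about $\mathbf n$, so they are globally defined.

Substitute (\ref{sub}); the resulting coefficients are listed in the Appendix. In the sum $I_1+I_2+I_3+I_4+\frac12s^2W\Pi$, every term containing $X$, $\sigma$ or $\theta$ cancels. We arrive at the identity
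\begin{equation}
\int_\Sigma\cos^8\beta\;\Big[\,\mathcal Q+k\big(1+\tfrac{11}2s^2\big)\Big]=0 ,
\label{main}
\end{equation}
where
\begin{align*}
\mathcal Q={}&\big(1+\tfrac72s^2\big)|\gamma|^2+\big[1-s^2-\tau^2(9+22s^2)\big]|b|^2\\
&+sc\big(\tfrac52-22\tau^2\big)\ip b\gamma+\tfrac12\tau(3+35s^2)\ip b{i\gamma}\\
&+\tfrac58\nu^2-\tau(1-15s^2)\nu w+(4+12s^2+52\tau^2s^2)w^2 .
\end{align*}

Under (\ref{small}) we have $s^2<1/16$ and $\tau^2<1/16$. The coefficient of $|\gamma|^2$ is then at least $1$, and that of $|b|^2$ exceeds $1/4$. The squares of the two mixed coefficients in the second line are each smaller than $0.43$, so those two terms together are at most $0.93\,|b||\gamma|$ in absolute value. In the last line, the mixed coefficient is at most $1/4$ in absolute value. Hence $\mathcal Q$ is positive definite in $(b,\gamma,\nu,w)$, and (\ref{main}) gives $k\le0$.

If $k=0$, then $b=w=0$. By (\ref{sub}) also $\beta_3=0$, so $P$ is constant on the section. The same holds on all nearby sections, because (\ref{small}) is an open condition and $\Sigma$ is compact. The field is therefore aligned in a time interval. Theorem~1, applied on the universal cover, gives $\nabla_i\psi=0$ at all times. This proves Theorem~2.

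\section{Conclusions}
\label{s7}

The dust equation of state found in \cite{Shapiro} for a field $\psi(\eta)$ holds in flat space for every nondegenerate isotropic field satisfying (\ref{align}). Such a field is necessarily independent of the space coordinates. In the same class, nonzero pressure occurs only for $k<0$, and it is then given by (\ref{B}) and (\ref{eos}). The radiation behaviour suggested in \cite{Shapiro} is realized by one massless field in an open universe, but by no aligned field in a flat or closed one.

Theorem~1 also lists the nondegenerate Friedmann solutions of the Einstein--Dirac equations with one aligned field. It is enough to insert $\varepsilon$ from either family into
\[
3(a'^2+ka^2)=8\pi G_N\,\varepsilon+\Lambda a^4 .
\]
Where $a'\ne0$, the remaining Einstein equation follows from (\ref{cons}). No closed universe appears, in agreement with the use of several spinors in \cite{FH}.

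We have not classified all isotropic solutions. Without (\ref{align}), our result covers dust on compact flat or spherical sections under the bound (\ref{small}). The identity (\ref{main}) holds without that bound, but $\mathcal Q$ becomes indefinite for large $|P/S|$ or $|K^0/S|$. It remains open whether there are non-aligned isotropic fields with nonzero pressure, with strongly relativistic components, or on hyperbolic or noncompact sections.

\section*{Appendix. Coefficients of the integral identity}

Put $\ell=c^2+s^2$. We use $W_\beta=-8\tau W$, $(\tau W)_\beta=(1-7\tau^2)W$, and
\begin{align*}
\ip x\kappa&=t(|X|^2-|b|^2)+\tau\ip Xb+2\ip X{i\gamma}-2\ip b\gamma,\\
Y_3&=-i(c+st)b-\tau sb-3is\gamma-stX .
\end{align*}
In $I_2$, the terms $\ip x{i\kappa}$ and $w\chi_3$ coming from $\Im g$ cancel against those in $C[\tau c^2W,d\chi]$. The term $\ip X\gamma$ also cancels within $I_2$. The remaining coefficients of $I_j/W$ are as follows.
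\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & I_1 & I_2 & I_3 & I_4\\ \hline
|X|^2 & 0 & -s^2/2 & -s^2/2 & 0\\
\ip Xb & 0 & -3\tau sc/2 & 3\tau sc/2 & 0\\
\ip X{ib} & 0 & Jc^2 & 0 & -Jc^2\\
\ip X{i\gamma} & 2sc-\ell t/2 & -t/2 & -sc & 0\\
|\sigma|^2 & \ell c^2/8 & 0 & -c^2/8 & 0\\
\theta^2 & -\ell c^2/8 & s^2c^2/2 & c^2/8+s^2c^2/2 & 0\\
\theta\nu & -\ell s/4 & -s/4 & sc^2/2 & 0\\
\theta w & 0 & -3\tau sc^2 & 3\tau sc^2 & 0\\ \hline
|\gamma|^2 & -\ell & 3s^2/2 & 0 & 0\\
|b|^2 & 0 & -1/2 & s^2/2+2\tau^2c^2 & J(1+3s^2)\\
\ip b\gamma & -2sc-\ell t/2 & s^2t/2+8\tau^2sc & sc & 2Jsc\\
\ip b{i\gamma} & -9\tau\ell/2 & -\tau(1+13s^2/2) & 4\tau c^2 & 0\\
\nu^2 & -\ell/8 & -c^2/2 & 0 & 0\\
\nu w & 0 & \tau(1-9s^2) & 0 & 0\\
w^2 & -6\ell & 4s^2 & 2 & -8Js^2\\
k & -\ell/2 & -s^2 & -c^2/2 & 0
\end{array}
\]
After adding $\frac12s^2\Pi$ from (\ref{Pi}), each row of the upper block sums to zero. The lower block gives $-\mathcal Q-k(1+\frac{11}2s^2)$.

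\end{document}
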